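\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Bp}{\mathbf{B}_+}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\St}{St}
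\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Pluricanonical maps and large $p$-adic local systems]{On pluricanonical maps and Lefschetz theorems for varieties with a large $p$-adic local system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20, 14E05, 14F35, 14G17.}
\keywords{pluricanonical map, adjoint linear system, large fundamental group, Iwasawa algebra, Albanese morphism, positive characteristic.}

\begin{abstract}
Let $X$ be a smooth projective variety in characteristic $p>0$. We prove bounds for adjoint linear systems that do not depend on $\dim X$, assuming that $X$ carries a large $p$-adic local system. If $X$ is of general type and the local system is generically large with torsion-free monodromy group, then $|mK_X|$ is birational for $m\ge 6$. If the local system is large at every point and $L$ is ample, then $2(K_X+L)$ is base point free and $3(K_X+L)$ is very ample. When the monodromy group has torsion, the bounds are linear in the index of a torsion-free open normal subgroup. This extends theorems of Lefschetz, Pareschi--Popa and Chen--Hacon from the Albanese morphism to non-abelian covers. We also treat arbitrary pro-$p$ fundamental groups, assuming one instance of Kodaira vanishing.
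\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Lefschetz, if $L$ is an ample divisor on an abelian variety, then $2L$ is base point free and $3L$ is very ample. Pareschi and Popa \cite{PP03} proved the same for $K_X+L$ on complex manifolds with finite Albanese morphism. The birational counterpart is due to Chen and Hacon \cite{CH02}: if $X$ is of general type and of maximal Albanese dimension, then $|6K_X|$ is birational. Jiang, Lahoz and Tirabassi \cite{JLT13} lowered $6$ to $3$. In characteristic $p>0$, Y. Zhang \cite{Zhang14} showed that $|4K_X|$ is birational provided that the Albanese morphism is separable. None of these bounds involves the dimension.

The non-abelian version of maximal Albanese dimension is Koll\'ar's notion of a generically large fundamental group: the image of $\pi_1(Z^\nu)$ is infinite for the normalization $Z^\nu$ of every positive dimensional subvariety through a very general point. The group is called large if this holds at every point. Over $\mathbb{C}$, Koll\'ar \cite[Chapter 16]{Kollar95} and Takayama \cite{Takayama01} proved that $H^0(X,K_X+L)\neq0$ for big $L$ under the generic hypothesis. Koll\'ar also obtained a bound for pluricanonical birationality, but it grows with the dimension. The comparison leads to two problems.

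\begin{question}\label{qbir}
Let $X$ be of general type with generically large fundamental group. Is $|mK_X|$ birational for all $m$ beyond a bound that is independent of $\dim X$?
\end{question}
\begin{question}\label{qlef}
Let $X$ have large fundamental group and let $L$ be ample. Is $s(K_X+L)$ very ample for some $s$ that is independent of $\dim X$?
\end{question}

The proofs in the abelian case twist by the connected family ${\rm Pic}^0(X)$, and non-abelian covers come with no such family. In characteristic $p$ there is a second difficulty, since Kodaira vanishing fails, and so does Fujita's conjecture \cite{GZZ22}.

In this paper we answer both questions in characteristic $p$ when largeness is detected by a $p$-adic local system. The bounds are absolute if the monodromy group is torsion-free, and otherwise depend on one finite index. We do not settle the questions for arbitrary fundamental groups, and we prove nothing new in characteristic $0$. The following definition lets the local system and the Albanese morphism work together.

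\begin{definition}\label{defpair}
Let $X$ be a smooth projective variety in characteristic $p$. A \emph{$p$-adic structure of index $d$} on $X$ consists of a continuous representation $\rho:\pi_1(X)\to\GL_r(\ZZ_p)$ and a connected Galois \'etale cover $X'\to X$ of degree $d$ such that $\rho(\pi_1(X'))$ is torsion-free. It is \emph{large at $x\in X$} if every positive dimensional subvariety $Z\subseteq X'$ meeting the fiber over $x$ satisfies at least one of the following:
\begin{itemize}
\item $\rho(\pi_1(Z^\nu))$ is infinite;
\item $Z$ is not contracted to a point by the Albanese morphism of $X'$.
\end{itemize}
\end{definition}

Every $\rho$ is part of such a structure: take the cover that trivializes $\rho$ modulo $p$, or modulo $4$ if $p=2$. Our first result concerns Question \ref{qbir}.

\begin{thmx}[Theorem \ref{main}]\label{thmA}
Suppose that $X$ has a $p$-adic structure of index $d$ that is large at a very general point. If $L_1,\dots,L_s$ are big divisors and $s\ge 4d-1$, then $|\sum_j(K_X+L_j)|$ is birational. In particular, if $X$ is of general type, then $|mK_X|$ is birational for all $m\ge 8d-2$.
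\end{thmx}

For $d=1$ the bound is $m\ge6$, in every dimension and every positive characteristic. We do not claim that $6$ is optimal. No separability, liftability or vanishing assumption is made, and the Albanese variety of $X$ may be a point (Example \ref{extrivial}). The answer to Question \ref{qlef} has the same shape.

\begin{thmx}[Theorem \ref{main}]\label{thmB}
Suppose that $X$ has a $p$-adic structure of index $d$ that is large at every point, and let $L_1,\dots,L_s$ be ample. Then $\sum_j(K_X+L_j)$ is base point free if $s\ge 2d$, and very ample if $s\ge 4d-1$.
\end{thmx}

For $d=1$ these are the constants $2$ and $3$ of Lefschetz. They are sharp, as a divisor of degree one on an elliptic curve shows. Finally, linearity of the group can be traded for the vanishing of one cohomology group.

\begin{thmx}[Theorem \ref{prop}]\label{thmC}
Let $X'\to X$ be a connected Galois \'etale cover of degree $d$, and suppose that the maximal pro-$p$ quotient of $\pi_1(X')$ is generically large. Let $L$ be a big divisor on $X$.
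\begin{enumerate}[label={\rm(\arabic*)}]
\item $H^0(X',K_X+L)\ne0$.
\item If $H^1(X',K_X+L)=0$, then $|s(K_X+L)|$ is birational for $s\ge4d-1$.
\item If $X$ is of general type and $H^1(X',2K_X)=0$, then $|mK_X|$ is birational for $m\ge 8d-2$.
\end{enumerate}
\end{thmx}

The vanishing in (2) holds, for instance, if $L$ is ample, $\dim X\le p$ and $X$ lifts to the Witt vectors of length two \cite{DI87}.

The proofs run as follows. A section of $K_X+L$ on a $p$-cover that comes from a high power of Frobenius is a trace from every further $p$-cover. Evaluating a compatible system of such lifts on the fibers over a point gives a nonzero element of the Iwasawa algebra of the monodromy group. If that group is torsion-free, the element is almost invertible at high levels. Hence sections take almost arbitrary values on a fiber. This is our substitute for continuous global generation. Traces of products of such sections then separate points on $X$, and a linear form of Kneser's theorem accounts for the index $d$.

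Several ingredients have known sources. The use of two and three factors follows \cite{CH02,PP03}, and traces of products are the algebraic form of the Poincar\'e series in \cite{Kollar95}. Replacing Kodaira vanishing by Serre vanishing for Frobenius push-forwards is the method of \cite{Zhang14,HP16}, and Lemma \ref{frob} adapts an argument of \cite{MS14}. Lemma \ref{seshadri} is a characteristic-free, pointwise version of a result of \cite{DD19}. Lemma \ref{iwasawa} is essentially contained in \cite{Harris79,AB07,BLLS14}.

\section{Notations and preliminaries}
We work over an uncountable algebraically closed field $k$ of characteristic $p>0$. Uncountability is only used to speak of very general points. We keep the following conventions.
\begin{enumerate}
\item Varieties are irreducible, points are closed, and $X$ is a smooth projective variety of dimension $n\ge1$. Fundamental groups are \'etale fundamental groups.
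\item A \emph{cover} is a connected finite \'etale cover. Divisors and sheaves keep their names when pulled back to a cover. For a cover $T\to Y$ and a subscheme $\xi\subseteq Y$, we write $T_\xi$ for the preimage of $\xi$.
\item A divisor $M$ \emph{separates} a finite subscheme $\xi\subseteq T$ if $H^0(T,M)\to H^0(\xi,M|_\xi)$ is surjective.
\item $\Bp(L)$ is the augmented base locus of a big divisor $L$. If a finite set avoids $\Bp(L)$, we can write $tL\sim H+E$ with $t>0$, $H$ ample, and $E$ effective and disjoint from that set.
\end{enumerate}

\subsection{Covers and traces}
For a cover $T\to Y$ and a vector bundle $\FF$ on $Y$, there is a trace map $\Tr:H^0(T,\FF)\to H^0(Y,\FF)$. It commutes with restriction to subschemes of $Y$, and over a point $y$ it adds up the values on $T_y$. If $M$ is a divisor on $Y$, we trivialize $\OO_Y(M)$ near $y$ and regard the restriction of a section to $T_y$ as an element of $k^{T_y}$.

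\begin{lemma}\label{unipotent}
Let $T\to Y$ be a Galois cover whose group is a $p$-group, let $T'$ be an intermediate cover, and let $\FF$ be a vector bundle on $Y$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $H^j(Y,\FF)=0$, then $H^j(T,\FF)=0$.
\item If $H^1(Y,\FF)=0$, then $\Tr:H^0(T,\FF)\to H^0(T',\FF)$ is surjective.
\item If $H^0(T,\FF)\neq0$, then $H^0(Y,\FF)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ and $V'$ be the push-forwards to $Y$ of $\OO_T$ and $\OO_{T'}$. The trace $V\to V'$ is surjective. Both $V$ and the kernel of this map are the vector bundles attached to representations of $\Gal(T/Y)$ over $k$. Such representations are unipotent, so both bundles are iterated extensions of $\OO_Y$. All three statements follow.
\end{proof}

\subsection{Iwasawa algebras}\label{iwsec}
Let $G$ be a torsion-free closed subgroup of $\GL_r(\ZZ_p)$. It is a pro-$p$ group, because its Sylow subgroups for the other primes are finite. Let $U\subseteq G$ be an open normal uniform subgroup, of dimension $D$, and put $U_i=U^{p^i}$ and $G_i=G/U_i$. Write $k[[G]]=\varprojlim k[G_i]$. We use two standard facts.
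\begin{itemize}
\item We have $|U/U_i|=p^{iD}$. For the filtration by powers of the augmentation ideal, the graded ring of $k[[U]]$ is the polynomial ring $k[z_1,\dots,z_D]$. Here $z_j$ is the symbol of $u_j-1$, for topological generators $u_1,\dots,u_D$ of $U$ \cite[Chapters 4 and 7]{DDMS}. In particular $k[[U]]$ is a Noetherian domain.
\item The group $G$ has finite cohomological dimension \cite{Lazard65,Serre65}. Hence the Noetherian local ring $k[[G]]$ has finite global dimension \cite{Brumer66}, and every finitely generated module over it has a finite free resolution.
\end{itemize}

\begin{lemma}\label{iwasawa}
Let $0\neq\mu\in k[[G]]$, and let $\mu_i$ be its image in $k[G_i]$. Then
$$\lim_{i\to\infty}\frac{\dim_k k[G_i]\mu_i}{|G_i|}=1.$$
\end{lemma}
\begin{proof}
Put $\Lambda=k[[G]]$, a free $k[[U]]$-module of rank $[G:U]$. The left ideal $\Lambda\mu$ has a finite free resolution over $\Lambda$, so its rank over $k[[U]]$ is a multiple of $[G:U]$. This rank is positive, as $\Lambda\mu$ is a nonzero submodule of a free module. It follows that $\Lambda/\Lambda\mu$ is a finitely generated torsion $k[[U]]$-module. It is therefore a quotient of a finite sum of modules $k[[U]]/k[[U]]\nu$ with $\nu\ne0$. It suffices to show, for each such $\nu$, that
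$$\dim k[U/U_i]/k[U/U_i]\nu=o(p^{iD}).$$

Since $(u_j-1)^{p^i}=u_j^{p^i}-1$, a dimension count shows that the graded ring of $k[U/U_i]$ is $k[z_1,\dots,z_D]/(z_1^{p^i},\dots,z_D^{p^i})$. Let $\bar\nu$ be the symbol of $\nu$ and let $c$ be its degree. For $p^i>c$, the products $z^\alpha\bar\nu$ with all $\alpha_j<p^i-c$ remain linearly independent in this quotient. Thus $\dim k[U/U_i]\nu\ge(p^i-c)^D$, which gives the estimate.
\end{proof}

\subsection{Products of spaces of functions}
Let $\Omega$ be a finite set. For subspaces $W,W'\subseteq k^\Omega$, let $WW'$ be the span of the pointwise products, and put $\St(W)=\{f\in k^\Omega\mid fW\subseteq W\}$. We need the following analog of Kneser's theorem, due to Mirandola and Z\'emor.

\begin{theorem}[\cite{MZ15}]\label{kneser}
If each of $W,W'\subseteq k^\Omega$ contains a nowhere vanishing function, then
$$\dim WW'\ge\dim W+\dim W'-\dim\St(WW').$$
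\end{theorem}

\begin{lemma}\label{fill}
Let $d\ge2$, and let a group act transitively on $\Omega$. Let $W_1,\dots,W_{2d-1}$ be invariant subspaces of $k^\Omega$. Suppose that each $W_j$ surjects onto $k^S$ for every two-element subset $S\subseteq\Omega$, and that
$$\dim W_j>\frac{2}{2d+1}|\Omega|.$$
Then $W_1\cdots W_{2d-1}=k^\Omega$.
\end{lemma}
\begin{proof}
Each $W_j$ contains a nowhere vanishing function, because it is nonzero and invariant and $k$ is infinite. Put $W=W_1\cdots W_{2d-1}$. The subalgebra $\St(W)$ consists of the functions that are constant on the blocks of some partition of $\Omega$, and $W=\bigoplus_BW|_B$, where $B$ runs over the blocks. The group permutes the blocks transitively. Let $h$ be their common size. If $h=1$ we are done, so assume $h\ge2$.

Fix a block $B$. We have $\St(W|_B)=k$, and in particular $\dim W|_B\le h-1$. A function that stabilizes a partial product $(W_1\cdots W_j)|_B$ also stabilizes $W|_B$, and so is constant. Let $u=\min_j\dim W_j|_B$. Then $u\ge2$, and repeated use of Theorem \ref{kneser} gives
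$$h-1\ge\dim W|_B\ge(2d-1)(u-1)+1.$$
Therefore
$$\frac hu\ge 2d-1-\frac{2d-3}{u}\ge\frac{2d+1}2.$$
On the other hand, for the index $j$ attaining $u$, summing over the blocks gives $\dim W_j\le u|\Omega|/h$. This contradicts the assumption on $\dim W_j$.
\end{proof}

\section{Results on towers of covers}
Throughout this section $X'\to X$ is a Galois cover of degree $d$. A \emph{tower} is a sequence of covers $\cdots\to T_2\to T_1\to T_0=X'$, each of which is Galois over $X$.

\begin{definition}
Let $x\in X$.
\begin{enumerate}
\item A tower is \emph{large at $x$} if, for every positive dimensional subvariety $Z\subseteq X'$ meeting $X'_x$, the degree over $Z$ of the irreducible components of $(T_i)_Z$ tends to infinity. This degree is the order of the image of $\pi_1(Z^\nu)$ in $\Gal(T_i/X')$.
\item A divisor $M$ on $X$ is \emph{full over $x$} if, for one and hence for every $x'\in X'_x$,
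$$\lim_{i\to\infty}\frac{\rank\big(H^0(T_i,M)\to k^{(T_i)_{x'}}\big)}{\deg(T_i/X')}=1.$$
\end{enumerate}
\end{definition}

The goal of this section is the following criterion.

\begin{proposition}\label{criterion}
Let $\xi\subseteq X$ be a subscheme of length one or two, and fix a tower that is large at the points of $\xi$. Let $L_1,\dots,L_s$ be big divisors with $\xi\cap\Bp(L_j)=\emptyset$, and put $M_j=K_X+L_j$. Then $M_1+\dots+M_s$ separates $\xi$ in each of the following cases:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\xi$ is a point, $s\ge2d$, and $M_1,\dots,M_{2d}$ are full over $\xi$.
\item $\xi$ has length two, $s\ge4d-1$, and $M_1,\dots,M_{4d-2}$ are full over the points of $\xi$.
\end{enumerate}
\end{proposition}

We first produce sections high up in the tower. Recall that the Seshadri constant $\varepsilon(H;z)$ is the infimum of $H\cdot C/\mult_zC$ over the curves $C$ through $z$.

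\begin{lemma}\label{seshadri}
Let the tower be large at $x$, let $H$ be ample on $X$, and let $x_i\in(T_i)_x$. Then $\varepsilon(H;x_i)\to\infty$.
\end{lemma}
\begin{proof}
The Seshadri constant is the same at all points of $(T_i)_x$, so we may assume that $x_{i+1}$ maps to $x_i$. If a curve $C\subseteq T_j$ through $x_j$ has image $\bar C\subseteq T_i$, then
\begin{equation}\label{image}
H\cdot\bar C\le H\cdot C\quad\text{and}\quad\mult_{x_i}\bar C\ge\mult_{x_j}C.
\end{equation}
Hence the sequence is non-decreasing. Suppose that it is bounded. Then there are an integer $B$ and curves $C_j\subseteq T_j$ with $H\cdot C_j<B\mult_{x_j}C_j$. By \eqref{image}, the image $C_{j,i}\subseteq T_i$ of $C_j$ satisfies the same inequality at $x_i$, for all $j\ge i$.

Fix a non-principal ultrafilter on the set of indices $j$. Let $Z_i$ be the smallest closed subset of $T_i$ that contains $C_{j,i}$ for almost all $j$. It exists by Noetherianity. It is irreducible, has positive dimension, and contains $x_i$. By minimality $Z_{i+1}$ maps onto $Z_i$. So all $Z_i$ have the same dimension $r$, and $Z_i$ is a component of the preimage of $Z_0$. Since the tower is \'etale and large at $x$, we get
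$$\mult_{x_i}Z_i\le\mult_{x_0}Z_0\quad\text{and}\quad H^r\cdot Z_i\to\infty.$$

Choose $i$ with $H^r\cdot Z_i>B^r\mult_{x_i}Z_i$. Comparing the Hilbert polynomial of $Z_i$ with its Hilbert--Samuel polynomial at $x_i$, we find, for $m\gg0$, a nonzero section of $mH$ on $Z_i$ that lies in $\mm_{x_i}^{Bm}$. A curve $C\subseteq Z_i$ through $x_i$ on which this section does not vanish identically has $H\cdot C\ge B\mult_{x_i}C$. So the section vanishes on $C_{j,i}$ for almost all $j$. This contradicts the minimality of $Z_i$.
\end{proof}

Let $L$ be a big divisor, and write $tL\sim H+E$ with $H$ ample and $E$ effective. Let $F$ be the absolute Frobenius. For $q=p^e$, write $q=tb+c$ with $0\le c<t$, and set
$$N_e=\OO_X(K_X+cL+bH),\qquad \EE_e=F^e_*N_e.$$
The divisor $bE$ gives an inclusion $N_e\subseteq\OO_X(K_X+qL)$. Composing with the trace of Frobenius, we obtain a map of vector bundles
\begin{equation}\label{trace}
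\EE_e\to F^e_*\OO_X(K_X+qL)\to\OO_X(K_X+L),
\end{equation}
which is surjective away from $E$. This construction commutes with \'etale pull-back.

\begin{lemma}\label{frob}
Let $\xi\subseteq X$ be a finite subscheme disjoint from $E$, and let the tower be large at the points of $\xi$. There is an $i_0$ with the following property. For every $i\ge i_0$ and every subscheme $\eta\subseteq(T_i)_\xi$ of length at most two, the map
$$H^0(T_i,\EE_e)\to H^0(\eta,(K_X+L)|_\eta)$$
induced by \eqref{trace} is surjective for $e\gg0$. In particular $K_X+L$ separates $\eta$.
\end{lemma}
\begin{proof}
By Lemma \ref{seshadri} we can choose $i_0$ such that $\varepsilon(H;z)>2(n+1)t$ for all $i\ge i_0$ and all $z\in(T_i)_\xi$. Let $\tilde T\to T_i$ be the blow-up of the one or two points of $\eta$, and let $R$ be the exceptional divisor. Then $H-(n+1)tR$ is ample. We have
$$K_X+cL+bH-(n+1)qR=b\big(H-(n+1)tR\big)+K_X+c\big(L-(n+1)R\big),$$
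and $c$ takes only finitely many values. Serre vanishing on $\tilde T$ thus gives
$$H^1\Big(T_i,N_e\otimes\prod_{z\in\eta}\mm_z^{(n+1)q}\Big)=0\quad\text{for }e\gg0.$$
Moreover $\mm_z^{(n+1)q}\subseteq(\mm_z^2)^{[q]}\subseteq\mathcal I_{\eta,z}^{[q]}$. Hence $H^0(T_i,N_e)$ surjects onto $N_e/\mathcal I_\eta^{[q]}N_e$. Equivalently, $H^0(T_i,\EE_e)$ surjects onto $\EE_e\otimes\OO_\eta$. The lemma follows because \eqref{trace} is surjective near $\eta$.
\end{proof}

The next lemma brings sections back down to $X$. For a cover $T\to X$, the \emph{corank} of a divisor $M$ on $T_x$ is the codimension of the image of $H^0(T,M)\to k^{T_x}$.

\begin{lemma}\label{product}
Let $T\to T'\to X$ be covers, with $N=\deg(T/X)$ and $N'=\deg(T'/X)$. Let $D_1,D_2,D_3$ be divisors on $X$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $D_1$ and $D_3$ have corank less than $N/2$ on $T_x$, then $x$ is not a base point of $|D_1+D_3|$.
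\item Let $\xi\subseteq X$ have length two and support $\{x,y\}$, where $x=y$ if $\xi$ is not reduced. Suppose that $D_2$ separates every length two subscheme of $T'_\xi$, and that $D_1$ and $D_3$ have corank less than $N/(2N')$ on $T_x$. Then some section of $D_1+D_2+D_3$ on $X$ vanishes at $y$ and is nonzero on $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the nondegenerate pairing $\langle f,g\rangle=\sum_{z\in T_x}f(z)g(z)$ on $k^{T_x}$.

(1) Two subspaces of dimension greater than $N/2$ are not orthogonal. So $\Tr(fg)(x)\ne0$ for some $f\in H^0(T,D_1)$ and $g\in H^0(T,D_3)$.

(2) Fix $y'\in T'_y$, and choose $\sigma\in H^0(T',D_2)$ vanishing at $y'$ as follows. If $\xi$ is reduced, we require that $\sigma$ vanish at no point of $T'_x$. This is possible because finitely many proper subspaces do not cover a $k$-vector space. If $\xi$ is not reduced, we require that $\sigma$ be nonzero on the component of $T'_\xi$ at $y'$.

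Let $\Phi\subseteq T_y$ be the fiber over $y'$, so that $|\Phi|=N/N'$. Put
$$W=\{f\in H^0(T,D_1)\mid f\text{ vanishes on }T_y\setminus\Phi\}.$$
This subspace is defined by $N-N/N'$ linear conditions. Its image in $k^{T_x}$ therefore has dimension greater than
$$\Big(N-\frac N{2N'}\Big)-\Big(N-\frac N{N'}\Big)=\frac N{2N'}.$$

For $f\in W$, the product $\sigma f$ vanishes on all of $T_y$. The ideal of $y$ in $\OO_\xi$ is isomorphic to the residue field at $x$. After fixing a generator of this ideal, we can view $\sigma f|_{T_\xi}$ as a function $\lambda(f)\in k^{T_x}$.

We claim that $\lambda(f)=0$ implies $f|_{T_x}=0$. If $\xi$ is reduced, this holds because $\sigma$ has no zero on $T_x$. If $\xi$ is not reduced, then $\lambda(f)|_\Phi$ is a nonzero constant multiple of $f|_\Phi$, and $f$ vanishes on $T_x\setminus\Phi$ by the definition of $W$. This proves the claim, so $\dim\lambda(W)>N/(2N')$.

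By the assumption on $D_3$, there are $f\in W$ and $g\in H^0(T,D_3)$ with $\langle\lambda(f),g\rangle\ne0$. The section $\Tr(\sigma fg)$ vanishes at $y$, and its restriction to $\xi$ is $\langle\lambda(f),g\rangle$ times the chosen generator.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
By Lemma \ref{frob}, there is an $i_0$ such that every $M_j$ separates every subscheme of $(T_i)_\xi$ of length at most two, for all $i\ge i_0$. In particular $M_j$ has a section on $T_i$ with no zero on $(T_i)_\xi$. Multiplying by this section shows that adding $M_j$ to a divisor does not increase its corank over the points of $\xi$. It also shows that any nonempty sum of the $M_j$ separates the same subschemes.

Let $x\in\xi$, and let $D$ be a sum of $2d-1$ of the $M_j$ that are full over $x$. We estimate the corank of $D$ on $(T_i)_x$.

\smallskip
\noindent\emph{Case 1.} If $d=1$, the corank is $o(\deg(T_i/X))$ by the definition of fullness.

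\smallskip
\noindent\emph{Case 2.} If $d\ge2$, the corank is zero for $i\gg0$. Indeed, the image of $H^0(T_i,M_j)$ in $k^{(T_i)_x}$ is invariant under $\Gal(T_i/X)$. By fullness its dimension is at least $(1/d-o(1))\deg(T_i/X)$. As $1/d>2/(2d+1)$, Lemma \ref{fill} applies.

\smallskip
For $d=1$, part (1) now follows from Lemma \ref{product}(1), with $D_1=M_1$ and $D_3=M_2+\dots+M_s$. For $d\ge2$, the sections of $\sum M_j$ take arbitrary values on $(T_i)_x$, so one of them has nonzero trace at $x$.

For part (2), put
$$D_1=\sum_{j=1}^{2d-1}M_j,\qquad D_3=\sum_{j=2d}^{4d-2}M_j,\qquad D_2=\sum_{j=4d-1}^{s}M_j.$$
Apply Lemma \ref{product}(2) with $T'=T_{i_0}$ and $T=T_i$ for $i\gg0$. We get a section of $\sum M_j$ that vanishes at a point $y\in\xi$ and is nonzero on $\xi$. Since $4d-2\ge2d$, part (1) gives a section that does not vanish at $y$. These two sections span $H^0(\xi,\sum M_j|_\xi)$.
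\end{proof}

\section{Results for large $p$-adic and pro-$p$ monodromy}
We first prove a pointwise statement that contains Theorems \ref{thmA} and \ref{thmB}.

\begin{theorem}\label{main}
Let $X$ have a $p$-adic structure of index $d$, and let $L_1,\dots,L_s$ be big divisors. Let $\Sigma$ be the set of points outside $\bigcup_j\Bp(L_j)$ at which the structure is large, and put $M=\sum_j(K_X+L_j)$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $s\ge2d$, then $|M|$ has no base point in $\Sigma$.
\item If $s\ge4d-1$, then $M$ separates every length two subscheme supported in $\Sigma$.
\end{enumerate}
\end{theorem}

In view of Proposition \ref{criterion}, the theorem follows by applying the next proposition to the support of the given subscheme.

\begin{proposition}\label{full}
For every finite set $S\subseteq\Sigma$, there is a tower that is large at the points of $S$ and for which every $K_X+L_j$ is full over the points of $S$.
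\end{proposition}
\begin{proof}
\emph{Step 1. The covers.} Let $G=\rho(\pi_1(X'))$. Choose an open uniform subgroup $U\subseteq G$ that is normal in $\rho(\pi_1(X))$, and keep the notation of Section \ref{iwsec}. Let $Y_i\to X'$ be the cover with group $G_i$, and let $V_i$ be the push-forward of $\OO_{Y_i}$ to $X'$.

Let $a:X'\to A$ be the Albanese morphism, and fix a prime $\ell\ne p$. The Tate module $T_\ell A$ is the maximal torsion-free abelian pro-$\ell$ quotient of $\pi_1(X')$. As $G$ is a pro-$p$ group, $\pi_1(X')\to G\times T_\ell A$ is surjective. Let $Y_{i,m}\to X'$ be the cover with group $G_i\times A[\ell^m]$. It is Galois over $X$, and the push-forward of its structure sheaf to $X'$ is
\begin{equation}\label{split}
\bigoplus_{P\in\hat A[\ell^m]}V_i\otimes P,
\end{equation}
where $\hat A={\rm Pic}^0(A)$ and we write $P$ for $a^*P$.

Suppose that $Z\subseteq X'$ is not contracted by $a$. Then some smooth curve mapping to $Z^\nu$ has a Jacobian with nonzero image in $A$, so $\pi_1(Z^\nu)$ has infinite image in $T_\ell A$. Together with Definition \ref{defpair}, this shows that, for any strictly increasing sequence $m(i)$, the tower $T_i=Y_{i,m(i)}$ $(i\ge1)$ is large at the points of $S$. It remains to choose $m(i)$.

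\smallskip
\noindent\emph{Step 2. One nonzero evaluation map.} Fix $L\in\{L_1,\dots,L_s\}$ and a point $x'\in X'$ over $S$. Write $tL\sim H+E$ with $E$ disjoint from $S$, and consider the bundles $\EE_e$ of \eqref{trace}. For $P\in\hat A$ we have $\EE_e\otimes P=F^e_*(N_e\otimes P^{q})$. Fujita's vanishing theorem \cite{Fujita83} says that Serre vanishing is uniform under twists by nef line bundles. So for $e\gg0$,
\begin{equation}\label{vanish}
H^j(X',\EE_e\otimes P)=0\quad\text{for all }j>0\text{ and all }P\in\hat A.
\end{equation}
Applying \eqref{trace} and restricting to the fiber over $x'$ gives maps
$$\phi_{i,P}:H^0(Y_i,\EE_e\otimes P)=H^0(X',\EE_e\otimes V_i\otimes P)\longrightarrow\big(\OO(K_X+L)\otimes V_i\otimes P\big)\big|_{x'}.$$
By \eqref{split}, the corresponding map for $Y_{i,m}$ is the direct sum of the $\phi_{i,P}$ over $P\in\hat A[\ell^m]$. Now apply Lemma \ref{frob} to the tower $(Y_{i,i})$. We find $i_0$, an $e$ satisfying \eqref{vanish}, and $P_0\in\hat A$ such that $\phi_{i_0,P_0}\ne0$. We fix these from now on.

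\smallskip
\noindent\emph{Step 3. The rank at $P_0$.} Choose $w_{i_0}$ with $\phi_{i_0,P_0}(w_{i_0})\neq0$. By \eqref{vanish} and Lemma \ref{unipotent}(2), there are sections $w_i\in H^0(Y_i,\EE_e\otimes P_0)$ for $i>i_0$ such that $\Tr(w_{i+1})=w_i$ for all $i\ge i_0$.

Choose compatible points of the $Y_i$ over $x'$, and trivialize $\OO(K_X+L)\otimes P_0$ at $x'$. This identifies the target of $\phi_{i,P_0}$ with $k[G_i]$. The deck transformations act by left multiplication, and the trace becomes the projection $k[G_{i+1}]\to k[G_i]$. Thus the elements $\mu_i=\phi_{i,P_0}(w_i)$ define a nonzero element $\mu\in k[[G]]$.

The image of $\phi_{i,P_0}$ is $G_i$-invariant, so it contains $k[G_i]\mu_i$. Lemma \ref{iwasawa} gives
\begin{equation}\label{ranklimit}
\lim_{i\to\infty}\frac{\rank\phi_{i,P_0}}{|G_i|}=1.
\end{equation}

\smallskip
\noindent\emph{Step 4. The rank at most torsion points.} By \eqref{vanish} and Lemma \ref{unipotent}(1), the bundles $\EE_e\otimes V_i\otimes P$ have no higher cohomology. So for fixed $i$, cohomology and base change shows that the $\phi_{i,P}$ are the fibers of a map of vector bundles on $\hat A$. Hence $\rank\phi_{i,P}\ge\rank\phi_{i,P_0}$ for all $P$ in a dense open subset $\hat A_i\subseteq\hat A$.

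By B\'ezout's theorem, a subvariety of dimension $r$ contains $O(\ell^{2rm})$ points of $\hat A[\ell^m]$. Therefore, for $m\gg0$, the proportion of $\hat A[\ell^m]$ outside $\hat A_i$ is at most $1/i$. For such $m$,
$$\frac{\rank\big(H^0(Y_{i,m},K_X+L)\to k^{(Y_{i,m})_{x'}}\big)}{\deg(Y_{i,m}/X')}\ge\Big(1-\frac1i\Big)\frac{\rank\phi_{i,P_0}}{|G_i|}.$$
There are only finitely many pairs $(L,x')$, so we can choose one strictly increasing sequence $m(i)$ that works for all of them. The proposition now follows from \eqref{ranklimit}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
In Theorem \ref{thmB} we have $\Sigma=X$, so it is a special case of Theorem \ref{main}.

In Theorem \ref{thmA}, the set $\Sigma$ contains the complement of a countable union of proper subvarieties. By Theorem \ref{main}, the map given by $|M|$ is defined, unramified and injective on $\Sigma$. It is therefore generically finite and separable onto its image. A very general fiber lies in $\Sigma$, so the degree is one. If $K_X$ is big and $m\ge8d-2$, write $m$ as a sum of $4d-1$ integers $m_j\ge2$ and take $L_j=(m_j-1)K_X$.
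\end{proof}

The case $d=1$ includes varieties whose Albanese morphism is constant, in every characteristic.

\begin{example}\label{extrivial}
We imitate the construction of the Hantzsche--Wendt manifold. Let $E$ be an ordinary elliptic curve and let $\tau\in E(k)$ have order $p$. Let $B$ be the kernel of the sum map $E^p\to E$. The cyclic shift $\zeta$ acts on $B$ and fixes the point $\beta=(\tau,\dots,\tau)$.

Let $\Gamma=(\ZZ/p)^2$. For each of the $p+1$ subgroups $C\subset\Gamma$ of order $p$, choose a complement $C'$. Let $\Gamma$ act on a copy $B_C$ of $B$ so that a generator of $C$ acts as translation by $\beta$ and a generator of $C'$ acts as $\zeta$. The diagonal action on $\prod_CB_C$ is free, since every nontrivial element acts on some factor by a nonzero translation. So the quotient $Q$ is smooth, of dimension $p^2-1$. As $\zeta$ has no invariants on $H^1(B,\QQ_\ell)$, the Albanese variety of $Q$ is a point.

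The maximal abelian pro-$p$ cover of $\prod_CB_C$ is Galois over $Q$. Its group $G$ is an extension of $\Gamma$ by $\ZZ_p^{p^2-1}$, so it embeds in some $\GL_r(\ZZ_p)$. The resulting representation of $\pi_1(Q)$ is large at every point, because a curve in an ordinary abelian variety generates an abelian subvariety of positive $p$-rank.

We check that $G$ is torsion-free. An element $g$ of order $p$ would map to a nontrivial element of some $C$, acting on $B_C$ as translation by $j\beta\ne0$. On the Verschiebung cover $B_C^{(p)}\to B_C$, it would then act as translation by a preimage $\beta'$ of $j\beta$. The kernel of the Verschiebung consists of all the $p$-torsion points, so $p\beta'\ne0$. This contradicts $g^p=1$.

Hence $3(K_Q+L)$ is very ample for every ample $L$ on $Q$. Moreover, $|mK_X|$ is birational for $m\ge6$ whenever $X$ is of general type and has a morphism to a power of $Q$ that is generically finite onto its image. Complete intersections in powers of $Q$ show that such $X$ with trivial Albanese variety exist in every dimension at least two.
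\end{example}

Linearity of the monodromy group was used only through Lemma \ref{iwasawa}. When the sections on $X'$ itself lift through the tower, that lemma is not needed. The following statement contains Theorem \ref{thmC}.

\begin{theorem}\label{prop}
Let $X'\to X$ be a Galois cover of degree $d$ such that the maximal pro-$p$ quotient of $\pi_1(X')$ is generically large, and let $L$ be a big divisor on $X$. Then $H^0(X',K_X+L)\ne0$. If moreover $H^1(X',K_X+L)=0$, then
$$\Big|(4d-2)(K_X+L)+\sum_{j=1}^{v}(K_X+L_j)\Big|$$
is birational for all $v\ge1$ and all big divisors $L_1,\dots,L_v$.
\end{theorem}
\begin{proof}
The maximal pro-$p$ quotient of $\pi_1(X')$ is topologically finitely generated. Its Frattini series therefore consists of open characteristic subgroups with trivial intersection. It defines a tower $(T_i)$ that is large at a very general point of $X$. By Lemma \ref{frob}, $H^0(T_i,K_X+L)\ne0$ for $i\gg0$. Lemma \ref{unipotent}(3) then gives a nonzero section $w\in H^0(X',K_X+L)$.

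Suppose that $H^1(X',K_X+L)=0$. Let $x\in X$ be very general and let $x'\in X'_x$, so that $w(x')\ne0$. By Lemma \ref{unipotent}(2), we can write $w=\Tr(w_i)$ with $w_i\in H^0(T_i,K_X+L)$.

Identify $k^{(T_i)_{x'}}$ with the group algebra of the $p$-group $\Gal(T_i/X')$. This algebra is local, and the restriction of $w_i$ has augmentation $w(x')\neq0$, so it is a unit. The image of $H^0(T_i,K_X+L)$ is a left ideal containing this unit, hence is the whole algebra. Thus $K_X+L$ is full over $x$.

By Proposition \ref{criterion}(2), the linear system in the statement separates every length two subscheme supported at very general points. It is birational by the argument in the proof of Theorem \ref{thmA}.
\end{proof}

Part (2) of Theorem \ref{thmC} is the case where all $L_j$ equal $L$. Part (3) is the case $L=K_X$, $v=1$ and $L_1=(m-8d+3)K_X$.

\end{document}
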